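\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\map}{\dashrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vmin}{V^{\min}}
\newcommand{\Vmax}{V^{\max}}

\begin{document}

\title[The $XJC$-correspondence in arbitrary rank]{Varieties 3-covered by curves of degree $r$,\\ Cremona transformations with quadratic Jacobian\\ and rank $r$ Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $XJC$-correspondence of Pirio and Russo from rank three to every rank $r\geq 3$, by constructing bijections between
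\begin{itemize}
\item projective classes of $n$-dimensional varieties 3-covered by curves of degree $r$ whose osculating spaces of order $r-2$ have the largest possible codimension, suitably normalized;
\item linear classes of Cremona transformations of $\p^{n-1}$ of degree $r-1$ whose Jacobian matrix is proportional to a quadratic function of the image point;
\item isotopy classes of complex Jordan algebras of dimension $n$ and rank $r$.
\end{itemize}
We also describe the varieties which are not normalized, and show that smoothness corresponds to semi-simplicity in every rank. Finally, any variety 3-covered by curves of degree $r$ with nonzero $r$-th fundamental form projects onto a Hermitian symmetric space of tube type.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the relations between three kinds of objects: projective varieties containing a curve of given degree through three general points, Jordan algebras, and Cremona transformations. Pirio and Russo proved in \cite[Theorem 4.1]{PR2} that varieties $X^n\subset\p^{2n+1}$ which are 3-covered by twisted cubics and are not scrolls, Jordan algebras of rank three, and quadro-quadric Cremona transformations determine one another. This is their \emph{$XJC$-correspondence}. It rests on their earlier work \cite{PR1} and was applied to classification problems in \cite{PR3}. We show that it is the first case of a correspondence which involves all Jordan algebras of rank at least three.

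The two obvious generalizations fail. By a theorem of Pirio and Tr\'epreau \cite{PT}, a variety 3-covered by rational normal curves of degree $r>3$ and spanning a space of maximal dimension is birational to a quadric, in such a way that the curves become plane sections. So maximality of the span does not detect Jordan algebras of higher rank. On the other side, the adjoint of a rank $r$ algebra is an involution of bidegree $(r-1,r-1)$, but already for $r=4$ there are other such involutions, see Example \ref{E:C}.

Instead we use two inequalities. If $X^n$ is 3-covered by curves of degree $\delta$, its general osculating space of order $\delta-2$ has codimension at most $n+1$. If $f$ is a nonlinear Cremona transformation, its Jacobian matrix, taken up to a scalar factor and expressed in terms of the image point, has degree $\gamma(f)\geq 2$. For $\delta=3$, equality in the first means that $X$ spans $\p^{2n+1}$. For quadratic $f$, equality in the second means that $f^{-1}$ is quadratic. We prove that \emph{in every degree, the cases of equality are exactly those which come from Jordan algebras} (Theorems \ref{T:CJ} and \ref{T:XJ}). The resulting correspondence is Theorem \ref{T:main}, whose case $r=3$ is the theorem of Pirio and Russo. The equivalence between smoothness and semi-simplicity of \cite[Theorem 4.4]{PR2} also holds in every rank (Theorem \ref{T:smooth}). Even without extremality, the existence of a hyperplane section of multiplicity $\delta$ at a general point is enough to produce a semi-simple Jordan algebra (Theorem \ref{T:top}).

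Varieties attached to Jordan structures have a long history, see \cite{Koe,Lo}. The minimal models used here are Euler-symmetric in the sense of Fu and Hwang \cite{FH}. Hermitian symmetric spaces of tube type have been characterized among smooth varieties by means of group actions, by Liu \cite{Liu} and by Ding and Luo \cite{DL}. Jordan inversions arising from $\C^*$-actions on homogeneous spaces are studied in \cite{FS}. Our characterizations assume neither smoothness nor the existence of any automorphism. We borrow two ideas from earlier work: osculating projections, and the argument for their birationality, from \cite{PT,PR1}; and the recognition of a Jordan inversion by its differential, due to McCrimmon \cite{Mc1} and used in \cite{PR2}.

Section 1 fixes the notation and Section 2 introduces the three classes of objects. In Section 3 we pass from each class to the others. Section 4 contains the main theorem and its semi-simple case, and Section 5 treats varieties which need not be extremal.

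\section{Notation}

We work over $\C$. Varieties are irreducible, and $\p(E)$ is the space of lines in $E$. The derivative along a vector $a$ is written $\partial_a$. A form $\theta$ is a \emph{cone} if $\partial_a\theta=0$ for some $a\neq0$. If $F$ is a polynomial map, $\langle F\rangle$ is the linear span of its components.

Let $X\subset\p(V^*)$ be a non-degenerate variety, so that $V$ is a space of sections of $\mathcal O_X(1)$. For a smooth point $x$, let $V_x^k\subset V$ consist of the sections vanishing to order at least $k$ at $x$. Its dimension is the codimension of the osculating space of order $k-1$ at $x$. The terms of degree $k$ of its elements make up the \emph{$k$-th fundamental form}
$$\Phi^k_x\subset {\rm Sym}^k\,T^*_{X,x},\qquad \Phi_x^k\simeq V_x^k/V_x^{k+1}.$$
We shall use a classical theorem of \'E.~Cartan (see \cite{FH}): for $x$ general,
\begin{equation}\label{E:Cartan}
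\partial_a\Phi_x^k\subset\Phi_x^{k-1}\qquad\text{for all } a\in T_{X,x}.
\end{equation}
To see this, extend $s\in V_x^k$ to a local holomorphic family $s_{x'}\in V_{x'}^k$ and differentiate with respect to $x'$.

\section{The objects}

\subsection{The $X$-world: osculating spaces of maximal codimension}
A non-degenerate variety $X\subset\p(V^*)$ of dimension $n\geq1$ is \emph{3-covered by curves of degree $\delta$} if three general points of $X$ lie on an irreducible curve of degree $\delta$ contained in $X$. We always assume $\delta\geq2$.

Let $x,y$ be general points of such a variety. If $k+l>\delta$, a section in $V_x^k\cap V_y^l$ vanishes on all the curves through $x$ and $y$, hence is zero. Taking $l=0,1,2$ we get
\begin{equation}\label{E:bound}
V_x^{\delta+1}=0,\qquad \dim V_x^{\delta}\leq1,\qquad \dim V_x^{\delta-1}\leq n+1 .
\end{equation}
We call $X$ \emph{extremal} if $\dim V_x^{\delta-1}=n+1$ for $x$ general. For $\delta>3$ this differs from the maximality of the span studied in \cite{PT,PR1}. An extremal variety is
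\begin{itemize}
\item \emph{minimal} if its general osculating spaces of order $\delta-2$ have no common point, that is, if the general $V_x^{\delta-1}$ span $V$;
\item \emph{primitive} if the forms in $\Phi_x^{\delta-1}$ have no common factor for $x$ general.
\end{itemize}
These two conditions only serve to select one variety for each algebra; Theorem \ref{T:XJ} assumes neither. Let $\boldsymbol X^n_\delta$ be the set of minimal primitive extremal varieties of dimension $n$.

\begin{ex}\label{E:X}
Let $\delta=3$ and $n\geq3$. Since $V_x^2$ has codimension $n+1$ in $V$, the variety $X$ is extremal if and only if it spans $\p^{2n+1}$. Then $V=V_x^2\oplus V_y^2$, so $X$ is minimal. It is primitive if and only if it is not a rational normal scroll, see \cite[Section 3.3]{PR2}. Thus $\boldsymbol X^n_3$ is the class $\boldsymbol X^n(3,3)$ of Pirio and Russo.
\end{ex}

\subsection{The $C$-world: Cremona transformations with quadratic Jacobian}
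Let $f:\p(E)\map\p(W)$ be a birational map of degree $\ell\geq2$, where $\dim E=\dim W=n$. Let $F:E\to W$ and $G:W\to E$ be homogeneous lifts of $f$ and $f^{-1}$, each with coprime components. Write
$$dF_{G(y)}=h(y)\,Q(y),$$
where $h$ is a polynomial and $Q:W\to\Hom(E,W)$ is a matrix of forms without common factor. We set
$$\gamma(f)=\deg Q,\qquad \mathcal Q_f=V(Q)\subset\p(W),$$
the latter being the scheme defined by the entries of $Q$. Both are invariants of $f$ under \emph{linear equivalence}, that is, under composition with projective transformations on either side. Let $\boldsymbol C^n_r$ be the set of Cremona transformations of $\p^{n-1}$ of degree $r-1$ with $\gamma(f)=2$.

Since $G(F(x))$ is proportional to $x$, there is a nonzero rational function $N_f$ such that
\begin{equation}\label{E:Nf}
Q(F(x))=N_f(x)\,dF_x .
\end{equation}
By Euler's formula the entries of $dF$ are coprime. Hence $N_f$ is a form, of degree $\ell\gamma(f)-\ell+1$, determined by $f$ up to a constant. In particular $\gamma(f)\geq1$.

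\begin{ex}\label{E:C}
\begin{enumerate}
\item If $\ell=2$, the entries of $dF$ span $E^*$, since otherwise $F$ would be invariant under a line of translations. Hence $\langle Q\rangle=\langle G\rangle$. So $\gamma(f)=\deg f^{-1}$, and $\mathcal Q_f$ is the base scheme of $f^{-1}$. Thus $\boldsymbol C^n_3$ is the set of quadro-quadric transformations.
\item For the standard involution $[x_i]\mapsto[1/x_i]$ of $\p^{n-1}$, $n\geq 3$, the matrix $Q$ has entries $y_iy_k$ off the diagonal and zeros on it. So $\gamma(f)=2$.
\item The map $F=(x_1^3,\,x_1^2x_2,\,x_2^3-x_1^2x_3)$ satisfies $F(F(x))=(x_1^4)^2x$, which has the shape of the adjoint identity in rank four. But an algebra of dimension three has rank at most three. Here $\gamma(f)=3$.
\end{enumerate}
\end{ex}

\subsection{The $J$-world: normed Jordan algebras}
Jordan algebras are finite dimensional, with unity $e$. We write $L_x$ for the multiplication by $x$, and $U_x=2L_x^2-L_{x^2}$. The \emph{rank} $r=\rk\J$ is the maximum of $\dim\C[x]$, attained for $x$ general. The generic trace $T$, the generic norm $N$ and the adjoint $x^\#$ are homogeneous of degrees $1$, $r$ and $r-1$. The following facts are standard, see \cite{BK}, \cite[Chapters I, V, VI]{Ja} and \cite{Sp}.

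\begin{enumerate}
\item[(J1)] An element $x$ is invertible if and only if $N(x)\neq0$, if and only if $U_x$ is invertible. In that case $x^{-1}=U_x^{-1}x=x^\#/N(x)$, the differential of the inversion at $x$ is $-U_x^{-1}=-U_{x^{-1}}$, and
$$N(x^{-1})=N(x)^{-1},\qquad \partial_aN(x)=N(x)\,T(x^{-1}a).$$
\item[(J2)] One has $U_{U_xy}=U_xU_yU_x$, $T((xy)z)=T(x(yz))$ and $T(e)=r$. The form $T$ vanishes on nilpotent elements, in particular on the radical $\Rad(\J)$.
\item[(J3)] The quotient $\J/\Rad(\J)$ is a product of simple algebras $S_i$. Their generic norms $N_i$, pulled back to $\J$, are the irreducible factors of $N$. If $T_i$ is the generic trace of $S_i$, the form $T_i(xy)$ is non-degenerate on $S_i$.
\end{enumerate}

We also recall why $N$ is the \emph{exact denominator} of $x^{-1}$. Let $D$, a factor of $N$, be the least common denominator. Then $D(te-x)e=(te-x)g(t)$ for a polynomial $g$ with coefficients in $\C[x]$. So the polynomial $t\mapsto D(te-x)$, of degree $\deg D$, annihilates $x$, and $\deg D\geq r$. As $xx^\#=N(x)e$, it follows that the components of $x^\#$ are coprime.

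An \emph{admissible norm} on $\J$ is a product $\eta=\prod N_i^{k_i}$ which is divisible by $N$; for cubic norms compare \cite[Section 4.3]{PR2}. We call $(\J,\eta)$ a \emph{normed algebra} of degree $\deg\eta$. With $T_\eta=\sum k_iT_i$, fact (J1) for the $S_i$ gives
\begin{equation}\label{E:eta}
\eta(x^{-1})=\eta(x)^{-1},\qquad \partial_a\eta(x)=\eta(x)\,T_\eta(x^{-1}a).
\end{equation}
By (J3), $\eta$ is a cone if and only if $\J$ is not semi-simple.

\subsubsection{\bf Isotopy}
For $u$ invertible, the isotope $\J^{(u)}$ is the space $\J$ with square $U_xu$. Its inversion is $x\mapsto U_u^{-1}x^{-1}$, see \cite[II.7]{Mc2}. An \emph{isotopy} $B:\J\to\J'$ is an isomorphism from some $\J^{(u)}$ onto $\J'$. For normed algebras we require in addition that $\eta'\circ B$ be proportional to $\eta$.

\begin{lemma}\label{L:isotopy}
A linear isomorphism $B:\J\to\J'$ is an isotopy if and only if $(Bx)^{-1}=A(x^{-1})$ for some linear isomorphism $A$.
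\end{lemma}
\begin{proof}
The condition is necessary by the formula for the inversion of $\J^{(u)}$. Conversely, differentiating it gives $U'_{Bx}=BU_xA^{-1}$. For $v=B^{-1}e'$ this reads $A=BU_v$. Hence $v$ is invertible and $(Bx)^2=U'_{Bx}Bv=B(U_xv^{-1})$.
\end{proof}

\subsubsection{\bf Inversions}
The next criterion is a special case of the results of \cite{Mc1}. We include a short proof.

\begin{lemma}\label{L:inversion}
Let $j:E\map W$ be a birational map of vector spaces, homogeneous of degree $-1$. Assume that $dj_x=-P(j(x))$ for a polynomial map $P:W\to\Hom(E,W)$. Then $j(x)=A(x^{-1})$ for a Jordan algebra structure on $E$ and a linear isomorphism $A$.
\end{lemma}
\begin{proof}
By homogeneity $P$ is quadratic, say $P(w)=P(w,w)$ with $P(\cdot,\cdot)$ bilinear and symmetric. Let $k=j^{-1}$, so that $dk_w=-P(w)^{-1}$. Choose $e\in W$ general and identify $E$ with $W$ by means of $P(e)$. Define a commutative product by $xy=P(x,y)e$. Euler's formula gives $P(w)k(w)=w$. Hence $k(e)=e$, and differentiating at $e$ we find $ey=y$ for all $y$.

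The vector fields $w\mapsto P(w)a$ commute, because $k$ transforms them into constant fields. For the fields attached to $a$ and to $e$, this says that
$$P(w,w^2)=L_wP(w).$$
Put $w=e+sx$. The coefficients of $s$ give $P(e,x)=L_x$, and those of $s^2$ then give $P(x)=2L_x^2-L_{x^2}$. The displayed identity becomes
$$L_{x^3}=2L_xL_{x^2}+L_{x^2}L_x-2L_x^3 .$$
Applied to $x$, it yields $x\,x^3=x^2x^2$, whose derivative is
$$L_{x^3}+L_xL_{x^2}+2L_x^3=4L_{x^2}L_x .$$
Eliminating $L_{x^3}$ we obtain the Jordan identity $L_xL_{x^2}=L_{x^2}L_x$. Finally $k(w)=U_w^{-1}w$ is the inversion. It is an involution, so it equals $j$.
\end{proof}

\section{Equivalences}

\subsection{Starting from the $J$-world}\label{S:fromJ}
Let $(\J,\eta)$ be a normed algebra of dimension $n$ and degree $\delta\geq2$. The map $F(z)=\eta(z)z^{-1}$ is polynomial, of degree $\delta-1$. For a rational function $p$ on $\J$, set
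$$p^*(y)=\eta(y)\,p(y^{-1}).$$
By \eqref{E:eta} we have $p^{**}=p$, $\eta^*=1$ and, componentwise, $F^*(y)=y$. Differentiating $p(z)=\eta(z)p^*(z^{-1})$ we get
\begin{equation}\label{E:star}
(\partial_ap)^*(y)=T_\eta(ya)\,p^*(y)-dp^*_y(U_ya).
\end{equation}
Consider the two graded spaces of polynomials
\begin{align*}
\Vmax&=\{p\in\C[\J]\ :\ p^*\in\C[\J]\},\\
\Vmin&=\text{the span of $\eta$, $\langle F\rangle$ and their partial derivatives of all orders}.
\end{align*}

\begin{lemma}\label{L:V}
The space $\Vmax$ has no element of degree greater than $\delta$, and its parts of degrees $\delta$ and $\delta-1$ are $\C\eta$ and $\langle F\rangle$. One has $\Vmin\subset\Vmax$. Both spaces are stable under translations and under $p\mapsto p^*$, and both contain all polynomials of degree at most one.
\end{lemma}
\begin{proof}
The involution $*$ exchanges the parts of degrees $k$ and $\delta-k$ of $\Vmax$, which gives the first assertion. By \eqref{E:star}, $\Vmax$ is stable under derivatives. Hence it is stable under translations and contains $\Vmin$. The elements of $\Vmax$ vanishing to order at least $\delta-1$ at $c\in\J$ therefore form the space
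\begin{equation}\label{E:Mc}
M_c=\C\,\eta(z-c)\oplus\langle F(z-c)\rangle,\qquad \dim M_c=n+1 .
\end{equation}
By Taylor's formula, $\Vmin$ is spanned by the $M_c$, where $c$ runs over any dense subset of $\J$. If $c$ is invertible, then $M_c^*=M_{c^{-1}}$, because the inversion is a local isomorphism at $c$ and $\eta(c)\ne0$. So $\Vmin$ is stable under $*$. In particular it contains $\eta^*$ and $\langle F^*\rangle$.
\end{proof}

For any subspace $V$ with $\Vmin\subset V\subset\Vmax$, let $X_V\subset\p(V^*)$ be the closure of the image of the evaluation map $\J\to\p(V^*)$. This image is the graph of a polynomial map in an affine chart, so $\J$ is an open subset of $X_V$. We write $X_{\J,\eta}$ for $X_{\Vmin}$, and $X_\J$ for $X_{\J,N}$. By Lemma \ref{L:isotopy}, isotopic normed algebras give projectively equivalent varieties $X_{\J,\eta}$.

\begin{prop}\label{P:JX}
The variety $X_V$ is 3-covered by rational normal curves of degree $\delta$ and is extremal. For $c\in\J$ one has $\Phi_c^\delta=\C\eta$ and $\Phi_c^{\delta-1}=\langle F\rangle$. It is minimal if and only if $V=\Vmin$, and primitive if and only if $\eta=N$.
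\end{prop}
\begin{proof}
For $a,b,c\in\J$ general, the curve $z(t)=c+(a+tb)^{-1}$ passes through $c$, $c+a^{-1}$ and $c+(a+b)^{-1}$, which are three general points. With $p_c(z)=p(z+c)$, its image in $X_V$ has the homogeneous coordinates
$$\eta(a+tb)\,p(z(t))=(p_c)^*(a+tb),\qquad p\in V.$$
By Lemma \ref{L:V} these are polynomials of degree at most $\delta$ in $t$, and they include $(\partial_b^k\eta)(a+tb)$ for $0\le k\le\delta$. So they span all polynomials of degree at most $\delta$, and the image is a rational normal curve of degree $\delta$. The other assertions follow from $V_c^{\delta-1}=M_c$ and $F(z)=(\eta/N)(z)\,z^\#$.
\end{proof}

\begin{ex}
\begin{enumerate}
\item In rank three, $X_\J$ is parametrized by $[1:z:z^\#:N(z)]$. This is the twisted cubic over $\J$ used in \cite{PR2}.
\item For $\J=\C^r$ one gets the Segre product of $r$ lines, and for the algebra of $r\times r$ matrices the Grassmannian $G_r(\C^{2r})$.
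\item Let $\J$ be the product of two copies of $\C[\varepsilon]/(\varepsilon^2)$, with elements $(a+s\varepsilon,b+t\varepsilon)$. Then $N=a^2b^2$ and $X_\J\subset\p^{14}$. The polynomial $st$ lies in $\Vmax$ but not in $\Vmin$, and adding it gives the Segre product of two quadric cones in $\p^{15}$. So minimality is no longer automatic in degree four.
\end{enumerate}
\end{ex}

We now turn to the adjoint map, and set
\begin{equation}\label{E:QJ}
Q_\J(y)a=T(ya)\,y-U_ya .
\end{equation}
Differentiating $x^\#=N(x)x^{-1}$ with the help of (J1) gives $d\#_x=N(x)Q_\J(x^{-1})$, that is,
\begin{equation}\label{E:JC}
Q_\J(x^\#)=N(x)\,d\#_x .
\end{equation}
If $r=\rk\J\geq3$, the involution $f_\J:[x]\mapsto[x^\#]$ of $\p(\J)$ therefore has degree $r-1$ and satisfies $\gamma(f_\J)\leq2$.

\subsection{Starting from the $C$-world}
Let $f$ be any Cremona transformation of degree $\ell\geq2$. We keep the notation of \eqref{E:Nf}, and write $N=N_f$ and $\gamma=\gamma(f)$ in this subsection. The following lemma plays the role of \cite[Lemma 3.2]{PR2}.

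\begin{lemma}\label{L:key}
For every $a\in E$ there is a form $\tau_a$ of degree $\gamma-1$ on $W$ such that $\partial_aN=\tau_a\circ F$.
\end{lemma}
\begin{proof}
Let $Q_a$ be the vector field $y\mapsto Q(y)a$ on $W$, acting on functions as a derivation. By \eqref{E:Nf}, every rational function $\varphi$ on $W$ satisfies
\begin{equation}\label{E:chain}
N\,\partial_a(\varphi\circ F)=(Q_a\varphi)\circ F .
\end{equation}
The degree of $N^\ell$ is divisible by $\ell$ and $f$ is birational, so $N^\ell=M\circ F$ for a homogeneous rational function $M$. Taking $\varphi=M$ we get
$$\partial_aN=\tau_a\circ F,\qquad \tau_a=\frac{Q_aM}{\ell M}.$$
It is thus enough to show that each irreducible form $m$ occurring in the numerator or the denominator of $M$ divides $Q_am$. Let $D=V(m)\subset\p(W)$, and let $Y\subset\p(E)$ be the closure of its image under $f^{-1}$.

Suppose that $Y$ is a hypersurface. Then $f$ maps $Y$ birationally onto $D$. For $[x]\in Y$ general we have $Q(F(x))\neq0$, because the entries of $Q$ are coprime. Hence $N(x)\neq0$. But $N^\ell=M\circ F$ has a zero or a pole along $Y$, a contradiction.

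So $Y$ has codimension at least two. If $[a]\notin Y$, the projection of $Y$ from $[a]$ is a proper subvariety of $\p(E/\C a)$. Choose nonzero forms $h_1,h_2$ of the same degree on $E/\C a$, such that $h_1$ vanishes on $Y$ and $h_2$ does not. The function $\varphi=(h_1/h_2)\circ G$ vanishes along $D$. Write $\varphi=m^k\varphi_0$, with $k>0$ and $\varphi_0$ a unit along $D$. Since $\partial_a(h_1/h_2)=0$, formula \eqref{E:chain} gives $Q_a\varphi=0$. Therefore
$$k\,\frac{Q_am}{m}=-\frac{Q_a\varphi_0}{\varphi_0}$$
has no pole along $D$. So $m$ divides $Q_am$ for $a$ general, and by linearity for all $a$.
\end{proof}

\begin{thm}\label{T:CJ}
Every Cremona transformation $f$ of degree $\ell\geq2$ satisfies $\gamma(f)\geq2$. Equality holds if and only if $f$ is linearly equivalent to $f_\J$ for a Jordan algebra $\J$. This algebra has rank $\ell+1$ and is unique up to isotopy.
\end{thm}
\begin{proof}
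Suppose that $\gamma=1$. Then $N$ is linear, say $N=x_1$, and by \eqref{E:Nf} the space $\langle F\rangle$ is stable under all the operators $x_1\partial/\partial x_i$. Setting $x_1=1$, we obtain a graded $n$-dimensional space $\mathcal F$ of polynomials in $x_2,\ldots,x_n$ which is stable under derivatives. It contains $1$. If all its linear forms vanished on some $a\neq0$, then for $p\in\mathcal F$ homogeneous of degree $k\geq 1$, all derivatives of order $k-1$ of $\partial_ap$ would vanish. We would get $\partial_a\mathcal F=0$, which is impossible since $f$ is birational. So $\mathcal F$ is spanned by $1,x_2,\ldots,x_n$ and $f$ is linear, a contradiction. Hence $\gamma\geq2$.

Suppose that $\gamma=2$. Then $\deg N=\ell+1$, so $j=F/N$ is homogeneous of degree $-1$. It is birational because $f$ is. By \eqref{E:Nf} and Lemma \ref{L:key},
$$\partial_aj=\frac{Q(F)a-\tau_a(F)\,F}{N^2}=Q(j)a-\tau_a(j)\,j .$$
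Lemma \ref{L:inversion} shows that $f$ is linearly equivalent to some $f_\J$. Comparing degrees gives $\rk\J=\ell+1$.

Conversely, let $\rk\J\geq3$. By \eqref{E:JC} and the first part, $\gamma(f_\J)=2$. Up to constants, the matrix $Q$ of $f_\J$ is then $Q_\J$, and $N_{f_\J}$ is the generic norm. Hence the inversion $x^\#/N(x)$ is determined by $f_\J$ up to a constant, and uniqueness follows from Lemma \ref{L:isotopy}.
\end{proof}

In particular, a Cremona transformation of $\p^{n-1}$ with $\gamma(f)=2$ is linearly equivalent to an involution and has degree at most $n-1$.

\subsection{Starting from the $X$-world}
Let $X^n\subset\p(V^*)$ be 3-covered by curves of degree $\delta$. Fix a resolution of singularities $Z\to X$. We regard $V$ as a space of sections of the pull-back $\mathcal O_Z(1)$, so that $V_x^k$ is defined for all $x\in Z$. Its dimension is upper semicontinuous in $x$.

\subsubsection{\bf The covering curves}\label{S:curves}
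Let $H\subset\Hom(\p^1,Z)$ be the open subscheme of morphisms $u$ such that $\deg u^*\mathcal O_Z(1)=\delta$ and $H^1(\p^1,u^*T_Z\otimes\mathcal O_{\p^1}(-3))=0$.

\begin{lemma}\label{L:H}
Assume that $V_x^\delta\neq0$ for $x$ general, or that $\dim V_x^{\delta-1}\geq2$ for $x$ general. Then $H$ is not empty.
\end{lemma}
\begin{proof}
Choose an irreducible family of curves of degree $\delta$ such that three general points on a general member are three general points of $X$. Let $C$ be the normalization of a general member and let $x\in C$ be general. In the first case, a generator of $V_x^\delta$ does not vanish at another general point of $C$, so $\mathcal O_C(1)\simeq\mathcal O_C(\delta x)$. Since $x$ varies, $C$ has genus zero. In the second case, the map defined by $V_x^{\delta-1}$ separates two other general points of $C$. So the line bundle $\mathcal O_C(1)\otimes\mathcal O_C(-(\delta-1)x)$, of degree one, has two independent sections, and again $C\simeq\p^1$.

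Hence some component of $\Hom(\p^1,Z)$, consisting of morphisms of degree $\delta$, dominates $Z^3$ by evaluation at $0,1,\infty$. By generic smoothness, for a general $u$ in it, $H^0(u^*T_Z)$ surjects onto the sum of the three fibers. So all summands of $u^*T_Z$ have degree at least two, and $u\in H$.
\end{proof}

Assume that $H\neq\emptyset$. It is stable under reparametrization, and evaluation at three distinct points is a smooth morphism $H\to Z^3$, see \cite[II.3.5]{Kol}. So the following subsets of $Z$ are open:
\begin{gather*}
\Omega=\{u(0): u\in H\},\qquad \Omega_x=\{u(0): u\in H,\ u(\infty)=x\},\\
\Omega_{x,y}=\{u(1): u\in H,\ u(\infty)=x,\ u(0)=y\}.
\end{gather*}
Moreover $\Omega_x$ is dense if $x\in\Omega$, the relation $y\in\Omega_x$ is symmetric, and $\Omega_{x,y}$ is dense if $y\in\Omega_x$. If $k+l>\delta$, a section in $V_x^k\cap V_y^l$ vanishes on $\Omega_{x,y}$. Thus
\begin{equation}\label{E:twopoints}
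V_x^k\cap V_y^l=0\qquad\text{for every } y\in\Omega_x \text{ and } k+l>\delta .
\end{equation}

\subsubsection{\bf The osculating charts}

\begin{prop}\label{P:chart}
Let $X$ be extremal and let $x\in\Omega$. Then $\dim V_x^{\delta-1}=n+1$, and there is a section $\Delta_x\in V_x^{\delta-1}$ with no zero on $\Omega_x$. If $\Delta_x,s_1,\ldots,s_n$ is a basis of $V_x^{\delta-1}$, the functions $s_i/\Delta_x$ identify $\Omega_x$ with the complement in $\C^n$ of a closed subset of codimension at least two.
\end{prop}
\begin{proof}
By semicontinuity $\dim V_x^{\delta-1}\geq n+1$. By \eqref{E:twopoints}, the map sending a section in $V_x^{\delta-1}$ to its 1-jet at $y\in\Omega_x$ is injective, hence bijective. So $V_x^{\delta-1}$ defines an \'etale morphism $\pi:\Omega_x\to\p^n$. Since all its sections vanish at $x$, we have $x\notin\Omega_x$.

Let $u\in H$ with $u(\infty)=x$. Then $u(\C)\subset\Omega_x$. The map $\pi\circ u$ is nonconstant and is given by polynomials of degree at most one. So it extends to an isomorphism $\bar u$ from $\p^1$ onto a line.

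We claim that $\pi$ is injective. Suppose that $\pi(y)=\pi(y')$, and pick $q\in\Omega_{x,y}\cap\Omega_{x,y'}$. Let $u,u'\in H$ send $(\infty,0,1)$ to $(x,y,q)$ and to $(x,y',q)$. The images of $\bar u$ and $\bar u'$ share the distinct points $\pi(y)$ and $\pi(q)$, so they are the same line. As $\pi$ is \'etale at $q$, the curves $u(\p^1)$ and $u'(\p^1)$ have a common branch, hence coincide. Since $y'\neq x$, we have $y'=u(t)$ for some $t\in\C$. Then $\bar u(t)=\bar u(0)$, so $y'=y$.

Thus $\pi$ is an open immersion. Let $K$ be the complement of its image. For $u$ as above, $\bar u(\C)$ misses $K$. On the other hand $\bar u(\infty)\in K$, since otherwise $x=\pi^{-1}(\bar u(\infty))\in\Omega_x$ by continuity. The pairs $(u(0),u(1))$ fill a dense open subset of $Z^2$, so a general line of $\p^n$ meets $K$ in exactly one point. Therefore $K$ is the union of a hyperplane and a closed subset of codimension at least two. We take for $\Delta_x$ the equation of this hyperplane.
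\end{proof}

\subsubsection{\bf From the $X$-world to the $J$-world}

\begin{thm}\label{T:XJ}
A variety $X$ which is 3-covered by curves of degree $\delta\geq2$ is extremal if and only if it is projectively equivalent to $X_V$, for a normed algebra $(\J,\eta)$ of degree $\delta$ and a subspace $\Vmin\subset V\subset\Vmax$. The normed algebra is determined by $X$ up to isotopy.
\end{thm}
\begin{proof}
One implication is Proposition \ref{P:JX}. Let $X$ be extremal. Choose $x\in\Omega$ general and $y\in\Omega_x$. Let $(s_i)$ be a basis of $V_y^{\delta-1}\cap V_x^1$ and $(s'_i)$ a basis of $V_x^{\delta-1}\cap V_y^1$. By Proposition \ref{P:chart}, the functions
$$z_i=s_i/\Delta_y,\qquad w_i=s'_i/\Delta_x$$
are coordinates on $\Omega_y$ and on $\Omega_x$, centered at $x$ and at $y$ respectively. They are related by a birational map $w=j(z)$. For $s\in V$, the function $s/\Delta_y$ is regular on $\Omega_y$, hence is a polynomial in $z$ by Hartogs' theorem. Likewise $s/\Delta_x$ is a polynomial in $w$. We identify $s$ with $s/\Delta_y$, and put $\eta=\Delta_x/\Delta_y$ and $F=\eta\, j$. Then
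$$\C\eta+\langle F\rangle\ \subset\ V\ \subset\ \mathcal A:=\{p\in\C[z]\ :\ p/\eta\in\C[w]\}.$$

\emph{Homogeneity.} Let $u\in H$ with $u(0)=x$ and $u(\infty)=y$. The divisors of $u^*\Delta_y$ and $u^*\Delta_x$ are $\delta[\infty]$ and $\delta[0]$. The section $u^*s_i$ vanishes on $(\delta-1)[\infty]+[0]$, and $u^*s_i'$ vanishes on $(\delta-1)[0]+[\infty]$. Hence
$$z(u(t))=t\,z(u(1)),\qquad w(u(t))=t^{-1}w(u(1)),\qquad \eta(u(t))=t^\delta\eta(u(1)).$$
The points $u(1)$ are dense in $Z$. So $j$, $\eta$ and $F$ are homogeneous in $z$, of degrees $-1$, $\delta$ and $\delta-1$. It follows that $\mathcal A$ is stable under homotheties, and therefore contains the homogeneous components of its elements.

\emph{The algebra.} In the coordinates $z$ we have $\eta\in\Phi_x^\delta$ and $\langle F\rangle\subset\Phi_x^{\delta-1}$. By \eqref{E:Cartan}, $\partial_a\eta$ and the entries of $\partial_aF$ are homogeneous components of elements of $V$. So they belong to $\mathcal A$, and
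$$\partial_aj=\frac{\partial_aF}{\eta}-\frac{\partial_a\eta}{\eta}\,w$$
is polynomial in $w$. By Lemma \ref{L:inversion}, after a change of the basis $(s'_i)$, we have $j(z)=z^{-1}$ for a Jordan algebra structure $\J$ on $\C^n$.

\emph{The norm and the linear system.} The function $1/\eta=\Delta_y/\Delta_x$ is a polynomial in $z^{-1}$, so $\eta$ does not vanish at any invertible element. By (J3), after multiplying $\Delta_x$ and the $s'_i$ by a common constant, $\eta$ is a product of powers of the $N_i$. Since $\eta(z)z^{-1}=F(z)$ is polynomial, $N$ divides $\eta$. So $\eta$ is an admissible norm. By \eqref{E:eta} we have $p(z)/\eta(z)=p^*(w)$, whence $\mathcal A=\Vmax$. For $c\in\J$ general, $V_c^{\delta-1}$ is contained in the space $M_c$ of \eqref{E:Mc}, and both have dimension $n+1$. So $V$ contains the general $M_c$, and hence $\Vmin$. Thus $X=X_V$.

\emph{Uniqueness.} Suppose that $X_V$ and $X_{V'}$, built from $(\J,\eta)$ and $(\J',\eta')$, are projectively equivalent. Let $B:\J\to\J'$ be the differential of the equivalence at a general point. It preserves the fundamental forms. By Proposition \ref{P:JX}, $\eta'\circ B=\lambda\eta$ and $F'\circ B=A\circ F$ for a constant $\lambda\neq0$ and a linear isomorphism $A$. So $(Bz)^{-1}=\lambda^{-1}A(z^{-1})$, and Lemma \ref{L:isotopy} applies.
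\end{proof}

\section{The main theorem and its semi-simple case}

\subsection{The correspondence}
For $X\in\boldsymbol X^n_r$, let $f_X$ be the rational map defined on $\p(T_{X,x})$ by the fundamental form $\Phi_x^{r-1}$ at a general point $x$.

\begin{thm}\label{T:main}
Let $r\geq3$, and let $\boldsymbol J^n_r$ be the set of Jordan algebras of dimension $n$ and rank $r$. For every $n$, the following maps are well defined and form a commutative triangle of bijections:
$$
\xymatrix@R=1.3cm@C=0.6cm{
\boldsymbol X^n_r/\text{\rm projective equivalence}\ar[dr]_{X\mapsto f_X} & & \boldsymbol J^n_r/\text{\rm isotopy}\ar[ll]_{\J\mapsto X_\J}\ar[dl]^{\J\mapsto f_\J}\\
& \boldsymbol C^n_r/\text{\rm linear equivalence} &
}
$$
\end{thm}
\begin{proof}
By Proposition \ref{P:JX} and Theorem \ref{T:XJ}, the minimal primitive extremal varieties are exactly the $X_\J$ with $\rk\J=r$, and $X_\J$ determines $\J$ up to isotopy. So the horizontal map is a bijection. The right-hand map is well defined by Lemma \ref{L:isotopy} and bijective by Theorem \ref{T:CJ}. Finally $f_{X_\J}=f_\J$ by Proposition \ref{P:JX}.
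\end{proof}

By Examples \ref{E:X} and \ref{E:C}(1), the case $r=3$ is \cite[Theorem 4.1]{PR2}. If primitivity is dropped, the same proof gives a bijection between minimal extremal varieties and normed algebras in every degree $\delta\geq2$.

\subsection{Smoothness and semi-simplicity}
Let $\J$ be semi-simple. We use the following classical facts, see \cite{Koe,Lo}. The constant vector fields on $\J$ and the fields $y\mapsto U_ya$ generate a semi-simple Lie algebra $\mathfrak g$. The fields in $\mathfrak g$ which vanish at $0$ form a parabolic subalgebra $\mathfrak p$ of codimension $n$. The corresponding flag variety is the compact \emph{Hermitian symmetric space of tube type} associated with $\J$.

\begin{prop}\label{P:ss}
If $\J$ is semi-simple and $\eta$ is admissible, then $\Vmin=\Vmax$, and $X_{\J,\eta}$ is an equivariant embedding of the Hermitian symmetric space associated with $\J$.
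\end{prop}
\begin{proof}
The operators $\partial_a$ and $p\mapsto(\partial_a(p^*))^*$ preserve $\Vmin$ and $\Vmax$. By \eqref{E:star}, they generate a Lie algebra of first order differential operators which maps onto $\mathfrak g$. The kernel consists of multiplications by polynomials. These preserve a finite dimensional space, so they are constants. This central extension splits, and we obtain an action of $\mathfrak g$ on $\Vmax$.

Every nonzero submodule is stable under the $\partial_a$, hence contains $1$. By complete reducibility $\Vmax$ is irreducible, so it equals $\Vmin$. The point $0\in X_{\J,\eta}$ is fixed by $\mathfrak p$. Its orbit under the simply connected group with Lie algebra $\mathfrak g$ is therefore closed and of dimension at most $n$. It contains the orbit $\J$ of the translations, so it is $X_{\J,\eta}$.
\end{proof}

For $r=3$ the scheme $\mathcal Q_f$ is the base scheme of $f^{-1}$, and the following equivalences are those of \cite[Theorem 4.4]{PR2}.

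\begin{thm}\label{T:smooth}
Let $X$, $\J$ and $f$ correspond to each other under Theorem \ref{T:main}. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] the variety $X$ is smooth;
\item[{\rm(ii)}] the algebra $\J$ is semi-simple;
\item[{\rm(iii)}] the scheme $\mathcal Q_f$ is smooth.
\end{enumerate}
\end{thm}
\begin{proof}
We take $X=X_\J$ and $f=f_\J$, and write $Q=Q_\J$ and $\mathcal Q=\mathcal Q_f\subset\p(\J)$. Proposition \ref{P:ss} shows that (ii) implies (i).

Assume (i). The scheme of lines of $X$ through $0$ is defined in $\p(\J)$ by the homogeneous elements of degree at least two of $\Vmin$. By Euler's formula, those of degree two suffice. They are the images under $*$ of those of degree $r-2$. Since $\partial_aN\in\langle F\rangle$, the latter are spanned by the entries of the $\partial_aF$, and $(\partial_aF)^*(y)=Q(y)a$ by \eqref{E:star}. So the scheme of lines is $\mathcal Q$. The translations act on $X$, so $0$ is a general point. The lines through it are therefore free, and their scheme is smooth, see \cite[II.1.7 and II.3.11]{Kol}. This proves (iii).

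Assume (iii). Write $e$ as a sum of orthogonal primitive idempotents $e_i$, and let $\J=\bigoplus_{i\leq k}\J_{ik}$ be the Peirce decomposition. Then $\J_{ii}=\C e_i\oplus R_i$, where $R_i$ is a nilpotent ideal of $\J_{ii}$, see \cite[Chapter V]{Ja}. Let $\lambda_i:\J_{ii}\to\C$ be the quotient homomorphism and put $m_i=T(e_i)$, so that $T=m_i\lambda_i$ on $\J_{ii}$.

\emph{Step 1: in any Jordan algebra, $m_i=\rk\J_{ii}$.} The polynomial $y\mapsto N(y+e-e_i)$ on $\J_{ii}$ vanishes only where $\lambda_i$ does. So it is a power of $\lambda_i$, and differentiating at $e_i$ shows that the exponent is $m_i$. It is a denominator for the inversion of $\J_{ii}$, so $\rk\J_{ii}\leq m_i$.

Now let $x=\sum t_ie_i$ with distinct $t_i$. For $v\in\J_{ik}$, $i\neq k$, the derivation $[L_{e_i},L_v]$ sends $x$ to $\frac14(t_k-t_i)v$. So the map ${\rm Aut}(\J)\times\bigoplus\J_{ii}\to\J$ is submersive at $({\rm Id},x)$, hence dominant. Therefore $\sum m_i=r\leq\sum\rk\J_{ii}$, and all the inequalities are equalities.

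\emph{Step 2: restriction to Peirce spaces.} Let $p$ be an idempotent and $\J_p=U_p\J$. By (J2), $Q(gy)=gQ(y)g$ whenever $g=U_x$. Hence $\mathcal Q$ is stable under the torus formed by the operators $U_{tp+e-p}$, $t\in\C^*$, of which $\J_p$ is a weight space. The fixed scheme of a torus acting on a smooth scheme is smooth \cite{Fo}. So $\mathcal Q\cap\p(\J_p)$ is smooth. Taking $g=U_p$, we see that it is defined by the equations $Q(y)a=0$ with $a\in\J_p$.

\emph{Step 3: $R_i=0$.} Otherwise $m_i\geq2$. For $y\in\J_{ii}$ we have
$$Q(y)e_i=m_i\lambda_i(y)\,y-y^2 .$$
Applying $\lambda_i$, we see that $\mathcal Q\cap\p(\J_{ii})$ is supported in $\p(R_i)$. Since $R_i$ is nilpotent, it contains some $c\neq0$ with $cR_i=0$. Then $Q(c)=0$, and \eqref{E:QJ} gives
$$dQ_c(v)\,a=(m_i-2)\,\lambda_i(v)\lambda_i(a)\,c\qquad\text{for } v,a\in\J_{ii}.$$
So the tangent space of $\mathcal Q\cap\p(\J_{ii})$ at $[c]$ contains $\p(R_i)$, and it is the whole of $\p(\J_{ii})$ if $m_i=2$. By smoothness, $\mathcal Q\cap\p(\J_{ii})=\p(R_i)$ and $m_i\neq2$. But then $y^2=0$ for all $y\in R_i$, so $\J_{ii}$ has rank two. This contradicts Step 1.

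\emph{Step 4: $\Rad(\J)=0$.} The radical is the sum of its Peirce components, and by Step 3 it meets each $\J_{ii}$ trivially. Suppose that $0\neq c\in\Rad(\J)\cap\J_{ik}$ with $i\neq k$, and let $p=e_i+e_k$. By Step 1 applied to $\J_p$, this algebra has rank two, and its generic trace takes the value $1$ on $e_i$ and on $e_k$, as does $T$. Both traces vanish on $\J_{ik}$ by associativity, so they agree on $\J_p$. The generic norm of $\J_p$ is thus $q(y)=\frac12(T(y)^2-T(y^2))$. Its adjoint is a linear involution preserving $q$, so \eqref{E:JC} reads $Q(y)a=q(y)a^\#$ on $\J_p$. Hence $\mathcal Q\cap\p(\J_p)$ is the quadric $V(q)$. Since $T$ vanishes on the radical, this quadric is singular at $[c]$, which contradicts Step 2.
\end{proof}

\section{Further applications}

We finally drop the hypothesis of extremality. By \eqref{E:bound}, a variety 3-covered by curves of degree $\delta$ has no fundamental form of order greater than $\delta$, and $\Phi_x^\delta$ has dimension at most one. When it is nonzero, we call a generator of $\Phi_x^\delta$, for $x$ general, the \emph{top form} of $X$.

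\begin{thm}\label{T:top}
Let $X\subset\p(V^*)$ be 3-covered by curves of degree $\delta\geq2$, and assume that $\Phi_x^\delta\neq0$ for $x$ general.
\begin{enumerate}
\item If the top form is not a cone, then $X$ is projectively equivalent to $X_{\J,\eta}$ for a semi-simple normed algebra of degree $\delta$. In particular $X$ is a Hermitian symmetric space of tube type.
\item In general, a linear projection maps $X$ dominantly to such a variety $X_{\J,\eta}$, and the top form of $X$ is the pull-back of $\eta$ by the differential of this projection.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \eqref{E:Cartan}, the partial derivatives of the top form are $n$ independent elements of $\Phi_x^{\delta-1}$. So $X$ is extremal, and $X=X_V$ by Theorem \ref{T:XJ}. The top form is $\eta$, so $\J$ is semi-simple, and Proposition \ref{P:ss} applies.

(2) By Lemma \ref{L:H} we may use the notation of \ref{S:curves}. By semicontinuity and \eqref{E:twopoints}, $\dim V_x^\delta=1$ for all $x\in\Omega$. Let $V'\subset V$ be the span of these lines. They define a morphism $\psi_X:\Omega\to\p(V')$. Let $\widehat X$ be the closure of its image.

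Let $u\in H$. By \eqref{E:twopoints}, a generator of $V^\delta_{u(t)}$ does not vanish at $u(t')$ for $t'\neq t$. So pulling back sections by $u$ identifies $(\psi_X\circ u)^*\mathcal O(-1)$ with the subbundle of $\delta$-th powers in $H^0(\mathcal O_{\p^1}(\delta))\otimes\mathcal O_{\p^1}$. Hence $\psi_X\circ u$ is injective and has degree $\delta$. Thus $\widehat X$ is 3-covered by curves of degree $\delta$.

Take local coordinates centered at a general point $x_0$ of $X$, and a local trivialization of $\mathcal O_X(1)$. Let $\Delta(x,\cdot)$ be a generator of $V_x^\delta$ depending holomorphically on $x$. Then
$$\Delta(x,y)=\theta(y-x)+\text{terms of total degree greater than }\delta,$$
where $\theta$ is the top form at $x_0$. Evaluation at $x_0$ is a linear form on $V'$. Its pull-back by $\psi_X$ is $\Delta(\cdot,0)$, whose initial term is $\pm\theta$. Since $\psi_X$ is a submersion to $\widehat X$ at $x_0$, this linear form has multiplicity $\delta$ on $\widehat X$ at $\psi_X(x_0)$. So $\widehat X$ has a top form $\widehat\theta$, and $\widehat\theta\circ d\psi_X=\pm\theta$.

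If $\partial_a\theta=0$, the derivative of $\Delta(x,\cdot)$ along $a$ at $x=0$ has no term of degree less than $\delta$. It is therefore proportional to $\Delta(0,\cdot)$, which means that $d\psi_X(a)=0$. So $\widehat\theta$ is not a cone.

Now apply the same construction to $\widehat X$, and call the resulting variety $X'$. It is 3-covered by curves of degree $\delta$ and its top form is not a cone, so $X'=X_{\J,\eta}$ by (1). Moreover $\eta$ pulls back to the top form of $X$ under $\psi_{\widehat X}\circ\psi_X$. We have seen that this composition sends $x_0$ to the evaluation at $x_0$ on $V'$. It is therefore the restriction to $X$ of the linear projection $\p(V^*)\map\p(V'^*)$.
\end{proof}

For $X\in\boldsymbol X^n_3$, this is the projection onto the semi-simple part considered in \cite[Section 5.3]{PR2}.

\end{document}
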